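# Entailment Checking in Separation Logic over Fixed Data Structures: A Trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entailment between symbolic heaps with progressing, connected and established inductive definitions is 2-EXPTIME-complete. The known lower bound uses new definitions for each instance, so it does not tell which data structures are hard. We answer this question for every fixed set of such definitions. There are exactly three unbounded cases, separated by the growth rate and the pathwidth of the models. With a fixed library of predicates on the right-hand side, the worst-case complexity is Π₂ᴾ, EXPSPACE or 2-EXPTIME. The same three cases determine the complexity when the right-hand rules are part of the input, and determine when progress and connectivity can be dropped. We also prove that two predicates suffice for 2-EXPTIME-hardness: the binary tree and the binary tree with a hole.

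## 1 Introduction

Separation logic [17] describes linked data structures by means of inductive predicates. For instance, nonempty binary trees are defined by

- tree(x) ⇐ x ↦ (nil, nil),
- tree(x) ⇐ ∃l . x ↦ (l, nil) ∗ tree(l),
- tree(x) ⇐ ∃l, r . x ↦ (l, r) ∗ tree(l) ∗ tree(r),

and trees with a hole y by

- tseg(x, y) ⇐ x ↦ (y, nil),
- tseg(x, y) ⇐ ∃r . x ↦ (y, r) ∗ tree(r),
- tseg(x, y) ⇐ ∃l . x ↦ (l, nil) ∗ tseg(l, y),
- tseg(x, y) ⇐ ∃l, r . x ↦ (l, r) ∗ tseg(l, y) ∗ tree(r),

together with the mirror images of these rules. A verifier works with a small library of such predicates and has to decide many entailments over it.

Entailment is undecidable for arbitrary rules [2, 12]. Iosif, Rogalewicz and Šimáček [11] proved it decidable under three conditions, called progress, connectivity and establishment (PCE). Echenim, Iosif and Peltier [7] proved that this class is 2-EXPTIME-hard, which matches the upper bounds of [8, 14]. Their reduction compiles a Turing machine into rules of unbounded arity. At the other extreme, entailment for list segments is in polynomial time without quantifiers [5], and Π₂ᴾ-complete with existential quantifiers [2]. These results leave open what happens for other fixed structures, such as nested lists, skip lists and trees.

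In this paper we classify all of them. A predicate is *sparse* if it has polynomially many models of each size, *branching* if its models have unbounded pathwidth, and *thin* otherwise. We fix the rules of the antecedent and allow a disjunction of symbolic heaps as consequent. The complexity is then as follows (Theorem 17).

| Rules of the antecedent | Consequent over a fixed PCE library (worst case) | PCE rules in the input | Established rules in the input |
|---|---|---|---|
| sparse, with infinitely many models | Π₂ᴾ-complete | coNEXPTIME-complete | decidable |
| thin | EXPSPACE-complete | EXPSPACE-complete | undecidable |
| branching | 2-EXPTIME-complete | 2-EXPTIME-complete | undecidable |

Thus every branching structure attains the bound of [7], with rules that do not depend on the instance. For binary trees, the two predicates above already suffice (Theorem 18). In particular, tree-shaped heaps are not enough to obtain the EXPTIME bound that [12] proves for a syntactic class of local rules.

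The closest precedents concern words. Hopcroft [9] and Hunt, Rosenkrantz and Szymanski [10] showed that the difficulty of testing inclusion of a fixed language depends on whether that language is bounded. We also borrow four techniques:

- the logical description of unfoldings, from [11];
- the storage of bits in parameters, from [7];
- the comparison of binary addresses by a conjunctive pattern, as in [3];
- the coding of assignments by divisibility, from [18].

## 2 Separation Logic with Inductive Definitions

Fix a number κ ≥ 1 of fields. A *term* is a variable or nil. Formulas, also called symbolic heaps, are given by

φ ::= t₀ ↦ (t₁, …, t_κ) | p(**t**) | t ≈ t′ | t ≉ t′ | φ ∗ φ | ∃x . φ.

A *structure* consists of a store and a heap. The store maps terms to an infinite set of locations. The heap is a finite partial map from locations, other than the value of nil, to κ-tuples of locations. The elements of its domain are *cells*.

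A points-to atom describes a heap with one cell. The *pure* atoms t ≈ t′ and t ≉ t′ compare values and require the empty heap. The formula φ ∗ ψ holds if the heap splits into two parts with disjoint domains that satisfy φ and ψ. Predicates denote the least solution of a finite set of rules p(**x**) ⇐ ∃**z** . ρ, where ρ is quantifier-free and has its variables among **x** and **z**.

**Definition 1.** A set of rules is

- *progressing* if each body has exactly one points-to atom, whose left-hand side is x₁;
- *connected* if the first argument of each predicate atom in a body is a field of that points-to atom;
- *established* if, for each rule, the values of **z** are cells in every model of ρ.

An entailment φ ⊨ ψ₁ ∨ … ∨ ψₘ is valid if every model of φ satisfies some ψᵢ.

**Definition 2.** Let S be a fixed PCE set of rules. The following problems ask whether an entailment is valid, where φ is a formula over S.

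- In Lib(S, L), the ψᵢ are over a fixed PCE set L.
- In Pce(S), they are over a PCE set given in the input.
- In Est(S), they are over an established set given in the input.

### 2.1 Unfolding Trees

An *unfolding tree* is a finite tree labelled by rules. A node has one child for each predicate atom of its body, labelled by a rule for that predicate.

To form the *formula* of the tree, give each node its own copy of the variables. Take the separating conjunction of all points-to atoms, all pure atoms, and the equations between the arguments of each call and the parameters of the corresponding child. Then quantify all variables except the parameters of the root. A predicate is equivalent to the disjunction of the formulas of its unfolding trees.

In such a formula, an *address* is the left-hand side of a points-to atom. Two terms are *linked* if a chain of equations joins them. For PCE rules, the nodes correspond to the cells of a model, and every edge of the tree is a pointer.

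**Lemma 3.**

1. Suppose the rules are established and the formula of an unfolding tree is satisfiable. Then every existential variable of a node is linked to an address within the subtree of that node.
2. Suppose that, in every unfolding tree with a satisfiable formula, each existential variable of the root is linked to an address, a parameter of the root or nil. Then one can compute established rules for the same predicates. The construction preserves progress and connectivity.

*Proof:* (1) The formula of the subtree is satisfiable. It is therefore satisfied by a valuation that gives distinct values to terms that are not linked. Apply establishment to this model.

(2) Index each predicate by the links that its unfolding creates among its parameters and nil. The index of a head is determined by the rule and the indices of its calls. In an indexed rule we can thus see which existential variables are linked to a parameter or nil, and replace them by that term. The remaining ones are cells in every model. Finally, give each original predicate the bodies of all its indexed copies. ∎

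We view a structure as a relational structure with one binary relation per field and constants for the relevant terms. We use three standard facts about monadic second-order logic (MSO); see [6].

- **(M1)** The MSO-definable sets of finite ranked trees are effectively the regular ones. MSO formulas can be effectively translated back along MSO interpretations.
- **(M2)** If a structure is obtained by gluing two parts along constants, its MSO type of quantifier rank r depends only on the rank-r types of the parts.
- **(M3)** For an MSO formula θ(X₁, …, X_d) on finite trees, the set of vectors (|X₁|, …, |X_d|) given by its models is effectively semilinear.

## 3 Three Classes of Data Structures

Let p be a predicate of a PCE set S. A *shape* of p is a model of p(**x**), with the store restricted to **x** and nil, taken up to renaming of locations. Its graph has the locations that occur in it as vertices and the pointers as edges.

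**Definition 4.** The predicate p is *sparse* if its number of shapes with at most n cells is bounded by a polynomial in n. It is *branching* if the graphs of its shapes have unbounded pathwidth, and *thin* if it is neither. The set S is sparse if all its predicates are, branching if one of them is, and thin otherwise.

Singly and doubly linked lists without data are sparse. Lists of lists, two-level skip lists and lists of Booleans are thin. Binary trees, with or without linked leaves, are branching.

### 3.1 Shapes as Trees

A heap may have many unfolding trees. We first select one of them.

A *letter* is a rule together with a complete set of equations and disequations between its variables, the variables **x** and nil. A *decorated tree* is an unfolding tree for p labelled by letters. Its formula also contains the pure atoms of its letters, and equates the root parameters with **x**.

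**Lemma 5.** One can compute a regular set 𝒯 = 𝒯ₚ of decorated trees with the following properties.

- The formula of each t ∈ 𝒯 has exactly one model up to renaming, written ⟦t⟧.
- In ⟦t⟧, two terms have the same value only if they are linked.
- The map t ↦ ⟦t⟧ is a bijection from 𝒯 to the shapes of p.

Moreover, the models of p(**x**) are MSO-definable.

*Proof:* Let t be a decorated tree with a satisfiable formula. By Lemma 3(1), every variable is linked to an address, a member of **x** or nil. Distinct addresses have distinct values, and the letters specify all other comparisons between these terms. Hence the model is unique, and its equalities are exactly the links.

Links are MSO-definable in t. The formula is satisfiable exactly when they violate no disequation, join no two addresses and join no address to nil. Thus satisfiability is MSO-definable, and ⟦t⟧ is MSO-interpretable in t.

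Now label the cells of an arbitrary structure by letters. Each letter specifies the fields that lead to its children. Call the labelling a *parse* if following these fields from x₁ gives a decorated tree t on all the cells, with a satisfiable formula, and ⟦t⟧ agrees with the given pointers and store. Being a parse is an MSO property. A structure has a parse exactly when it satisfies p(**x**).

In a model, every cell is reachable from x₁. Assign to each cell the lexicographically least sequence of field numbers along a simple path from x₁ to it, and order the cells by these sequences. This linear order is MSO-definable: a simple path is given by κ sets of cells, and two paths are compared where they first part.

Fix an order on letters and compare parses lexicographically. Let 𝒯 consist of the trees t that are the least parse of ⟦t⟧. This set is regular by (M1), and contains exactly one tree for each shape. ∎

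The *bag* of a node consists of the values of its variables, of **x** and of nil. By Lemma 5, the bags form a tree decomposition of ⟦t⟧ of bounded width.

### 3.2 Loops

Fix a deterministic bottom-up automaton for 𝒯 without useless states. A *context* is a tree with one hole. A *loop* at a state s is a nonempty context that evaluates to s when its hole has state s. It is *simple* if it is not a composition of two loops at s.

A *scheme* is a tree of 𝒯 in which powers α₁^{n₁}, …, α_d^{n_d} of loops are inserted above nodes of the corresponding states. Every choice of the exponents gives a tree of 𝒯.

Let Σ be a finite ranked alphabet with a single leaf symbol ⊥. An *embedding* of Σ at s maps ⊥ to a tree of state s. It maps each letter of arity j ≥ 1 to a nonempty tree with j holes that evaluates to s when all holes have state s. The induced map h on Σ-trees is required to be injective.

**Lemma 6.** Exactly one of the three cases of Definition 4 holds, and one can compute which. Furthermore:

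1. If p is branching, every alphabet of arity at most two has an embedding.
2. If p is thin, every alphabet of arity at most one has an embedding.
3. If p is sparse, 𝒯 is the set of instances of finitely many schemes.
4. If p is not branching, then in every subtree of a tree of 𝒯, the nodes that have the state of its root lie on one branch.

*Proof:* Suppose first that some tree D with two holes evaluates to s when both holes have state s. Iterating D gives trees that contain subdivisions of arbitrarily large complete binary trees. Their edges are pointers, so p is branching.

Take a tree T of state s, and put T₁ = T and Tᵢ₊₁ = D(T, Tᵢ). Number the letters other than ⊥ as a₁, a₂, …, and define

- h(⊥) = T;
- h(aᵢ(τ)) = D(Tᵢ, h(τ)) if aᵢ is unary;
- h(aᵢ(τ, τ′)) = D(Tᵢ, D(h(τ), h(τ′))) if aᵢ is binary.

The tree T is smaller than every other image, and the first argument of D identifies the letter. Hence h is injective. In particular, p has exponentially many shapes.

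Suppose from now on that there is no such D. Then (4) holds. Each subtree therefore consists of a branch with attached subtrees that use fewer states. By induction on the number of states, the trees of 𝒯 have bounded pathwidth. Since they index tree decompositions of bounded width, so do the shapes.

Assume that some state s has distinct simple loops α and α′. Let T be a smallest tree of state s, and put h(⊥) = T and h(aᵢ) = αⁱα′. By (4), the nodes of state s in an image are exactly the roots of the simple loops and of T. So the factorization can be recovered and h is injective. The number of shapes is again exponential, and p is thin.

Otherwise each state has at most one simple loop. In a tree of state s, the context above the lowest node of state s is a power of that loop. The subtrees below this node avoid s. Induction on the number of states gives (3), so p is sparse.

All these conditions on the automaton are decidable. ∎

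### 3.3 Predicates for Regular Sets

The formula of a context is defined like that of a tree, except that the arguments of the missing call are equated with fresh variables **w**. Below, **x** is passed to every predicate and is not displayed.

**Lemma 7.** Let R be a regular set of subtrees of trees of 𝒯, all with the same root predicate. One can compute a PCE predicate R(**u**) equivalent to the disjunction of their formulas. Likewise one can compute R(**u**, **w**) for a regular set of nonempty contexts occurring in trees of 𝒯, with fixed predicates at the root and at the hole.

*Proof:* Take a nondeterministic top-down automaton for R without useless states. Introduce a predicate for each state and a rule for each transition. The body is that of the letter, with its pure atoms, and calls the predicates of the children's states. In the case of contexts, pass **w** along and replace the call at the hole by equations with **w**.

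Progress and connectivity are inherited. Every unfolding is part of a tree of 𝒯, so Lemma 3(1) links each existential variable to an address below it. If the chain of equations enters the hole, the variable is linked to a member of **w**. Lemma 3(2) now gives established rules. ∎

Let R₀, …, Rₘ₋₁ be sets of contexts and Rₘ a set of trees. Write ⟨R₀, …, Rₘ⟩ for

∃**w**₁ … **w**ₘ . R₀(**x**, **w**₁) ∗ R₁(**w**₁, **w**₂) ∗ … ∗ Rₘ(**w**ₘ),

and ⟨R⟩ for R(**x**). If the composition R₀⋯Rₘ is contained in 𝒯, then Lemma 5 gives, for all t ∈ 𝒯,

⟦t⟧ ⊨ ⟨R₀, …, Rₘ⟩ if and only if t ∈ R₀⋯Rₘ.  (†)

We may also give these predicates extra parameters and test them in the first rule. Such a parameter represents 0 if it equals nil, and 1 otherwise.

## 4 Tiling Systems

A *tiling system* consists of a finite alphabet Δ, a set E ⊆ Δ, relations H, V ⊆ Δ², and a relation F between E and lists of at most two letters.

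A *row* of order n is a word of length 2ⁿ whose consecutive letters are related by H, and whose last letter is its only letter in E. A *run* is a finite ordered tree of rows satisfying two conditions:

- each row is related by V, letter by letter, to each of its children;
- the last letter of each row is related by F to the list of the first letters of its children.

The *run problem* asks, given w ∈ Δⁿ, whether some run of order n has a root that begins with w.

**Lemma 8.** The run problem is 2-EXPTIME-hard for some fixed tiling system. It is EXPSPACE-hard for some fixed system whose lists have length at most one.

*Proof:* This is the usual coding of computations. Alternating exponential space equals 2-EXPTIME [4]. Fix a machine for a complete language, with two moves in each nonhalting configuration. By padding, we may assume that its configurations on inputs of length n − 1 fit in 2ⁿ positions.

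A row is a configuration. Each letter records a window of three tape positions, including the head if present. It also records the control state, whether its position is first or last, and the number of the move that produced the row. The root has move number 0.

The relation H checks that windows overlap and that the state and move number are constant. In rows with number 0, it also checks that blanks are followed by blanks. The relation V checks the indicated move. The relation F requires no child for an accepting state, one child for an existential state, and children with numbers 1 and 2 for a universal state. The word w describes the initial configuration up to its first blank.

A deterministic machine gives the second statement. ∎

## 5 The Reductions

In Sections 5.1 and 5.2 the antecedent is the fixed atom p(**x**). Given a state s that has a loop, we fix a nonempty context C that completes every tree of state s to a tree of 𝒯.

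### 5.1 Thin and Branching Structures

**Lemma 9.** If S is branching, Lib(S, L) is 2-EXPTIME-hard for some L. If S is thin, it is EXPSPACE-hard for some L.

*Proof:* Choose p of the same class as S, and the corresponding system of Lemma 8. Let Σ consist of ⊥, the unary letters B = {0, 1}, and the letters of Δ, also unary. In the branching case add a binary copy of each letter of E. When reading a branch, we identify a copy with its original. Let h be an embedding of Σ.

Write a run as a Σ-tree by concatenating its rows along each branch and ending the branches with ⊥. Before each letter, insert the n bits of its position in the row. Positions start at 0, and the least significant bit comes first.

Let G be the set of Σ-trees such that:

- every branch belongs to (B⁺Δ)⁺⊥, and ⊥ occurs only as the sole child of a letter of E;
- the first block of bits contains only zeros;
- a letter is in E exactly when its block contains only ones;
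- H and F are respected.

The set G is regular and does not depend on n.

We describe the remaining errors by *patterns*. A pattern is a sequence of word languages, and it matches if a prefix of some branch lies in their concatenation. Put A = B ∪ Δ and P = {ε} ∪ A\*Δ. Write X^[j] for j successive entries X. For a ∈ B and (γ, γ′) ∉ V, the patterns are:

1. (P, B^[j], Δ) for 1 ≤ j < n, and (P, B^[n+1]);
2. (P1\*, a, A^[n], a) and (P1\*0B\*, a, A^[n], 1−a);
3. ({ε}, A^[i(n+1)−1], Δ∖{wᵢ}) for 1 ≤ i ≤ n;
4. (P, b₁, …, bₙ, K_γ, b₁, …, bₙ, γ′).

In (4), the bᵢ are existentially quantified bits. The language K_γ consists of the words that start with γ, end in Δ and contain exactly one letter of E.

On a tree of G, the patterns (1) detect a block whose length is not n. If there is none, (2) detects a failure to increment modulo 2ⁿ. If there is no such failure either, (3) detects a difference from w, and (4) detects a violation of V at equal positions of successive rows. So the trees of G that match no pattern are exactly the codes of runs beginning with w.

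The entries of the patterns come from a finite family of regular languages that does not depend on w. For such a language X, let X̂ be the image under h of the set of Σ-contexts whose path to the hole spells a word of X. It is regular, since h is a linear tree homomorphism. Let U be the image of all Σ-trees. Translate a pattern (X₀, …, Xₘ) into

⟨C X̂₀, X̂₁, …, X̂ₘ, U⟩.

For an entry bᵢ, use one fixed predicate with an extra parameter. It describes h(0) if that parameter is nil, and h(1) otherwise. Quantify b₁, …, bₙ in front of the formula. Finally, add the disjunct ⟨𝒯 ∖ C h(G)⟩.

These formulas have polynomial total size and use a fixed set L of PCE rules. By (†) and the injectivity of h, the countermodels are exactly the shapes ⟦C h(τ)⟧ where τ codes a run beginning with w. Both complexity classes are closed under complement, which proves the lemma. ∎

**Lemma 10.** If S is not sparse, Est(S) is undecidable.

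*Proof:* Choose an embedding h of the unary letters 0 and 1, and put T = h(⊥). Take a context-free grammar in Chomsky normal form with start symbol Z. Translate its productions X → YY′ and X → a into

- X(**u**, **w**) ⇐ ∃**v** . Y(**u**, **v**) ∗ Y′(**v**, **w**),
- X(**u**, **w**) ⇐ h(a)(**u**, **w**).

For h(a), use the rules from the proof of Lemma 7 before its last step. Every unfolding of X is then the formula of a loop. As in that proof, Lemma 3(2) applies and makes the whole set established.

Let W consist of the trees C h(v) T with v ∈ {0,1}⁺. By Lemma 5, the entailment

p(**x**) ⊨ ⟨𝒯 ∖ W⟩ ∨ ⟨C, Z, T⟩

is valid exactly when the grammar generates {0,1}⁺. This is undecidable. ∎

### 5.2 Sparse Structures

**Lemma 11.** Suppose some predicate of S has infinitely many shapes. Then Lib(S, L) is Π₂ᴾ-hard for some L, and Pce(S) is coNEXPTIME-hard.

*Proof:* There are a loop α and a tree T of the same state. In both reductions we include the disjunct ⟨𝒯 ∖ Cα\*T⟩, so that only the trees CαʲT matter.

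For the first claim, take a sentence ∀**y** ∃**b** . c₁ ∧ … ∧ cₘ whose clauses have three literals. For each of the eight choices of signs, let L contain a predicate that describes α and tests the clause on three extra parameters. Write α[c] for its instance at the clause c. Take the disjuncts ⟨C, α^[j], T⟩ for 0 ≤ j < m, and

∃**b** . ⟨C, α[c₁], …, α[cₘ], α\*T⟩.

The variables **y** are free, so they range over all values. The entailment is valid exactly when the sentence is true.

For the second claim, consider nondeterministic programs with Boolean registers, initially 0. An instruction tests at most two registers, may set one register to a constant, and changes the control state. The program *accepts* j if it can reach a final state after exactly j instructions.

Such a program translates into polynomially many PCE rules describing the trees CαʲT for accepted j. The registers are parameters whose values are nil or x₁. Each instruction has its own copy of the rules for α. The first rule performs the tests, and the call at the hole passes on the updated registers. A final state may continue with T. It remains to show that it is coNEXPTIME-hard to decide whether a program accepts every j.

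Satisfiability is NEXPTIME-complete for 3-CNF formulas with 2ⁿ variables and clauses described by a circuit [16]. By Ingham's theorem [13], there is a constant i₀ such that every interval (i³, (i+1)³) with i ≥ i₀ contains a prime. Let the primes of this interval *represent* the variable number i − i₀. They have O(n) bits.

A number N ≥ 1 makes a prime true if the prime divides N. Call N *bad* if some clause is falsified by some choice of three primes representing its variables. If N is not bad, choosing one representative per variable gives a satisfying assignment. Conversely, given a satisfying assignment, the product of all representatives of true variables is not bad. So the formula is unsatisfiable exactly when all N ≥ 1 are bad.

The program first guesses a clause and three representatives, and verifies them by evaluating a circuit gate by gate; primality is in polynomial time [1]. This takes a fixed polynomial number a of instructions. It then performs rounds of a fixed polynomial number b of instructions. Each round increments three counters modulo the chosen primes and computes whether the clause is falsified. If so, the round may end in a final state.

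Thus a + bN is accepted exactly when N is bad. Using polynomially many further control states, the program also accepts every number that is not of this form. ∎

### 5.3 Binary Trees

The library of Lemma 9 contains auxiliary predicates. For binary trees they can be avoided. To compare two addresses, we leave the corresponding pointers unspecified and describe their targets separately. The separating conjunction then forces the targets to be distributed among the pointers.

**Lemma 12.** Validity of tree(x) ⊨ ψ₁ ∨ … ∨ ψₘ is 2-EXPTIME-hard, even if the ψᵢ use only the predicates tree and tseg.

*Proof:* **Labels.** Fix ℓ ≥ 2. A *tag* is a heap tree with ℓ cells, each having at most one child. We use the 2^{ℓ−1} tags as labels, with ℓ = O(log n). Consider labelled binary trees in which either child may be absent. Code a node by a cell whose left subtree is its tag, and whose right child points to the codes of its two children or to nil.

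Call a cell a *node cell* if its left subtree is a tag and its right child is not nil. In a code, these are exactly the cells that code nodes. Indeed, a proper subtree of a tag is too small to be a tag, and the code of a node has a cell with two children. Hence a heap tree is a code exactly when:

- its root is a node cell; and
- for every node cell, the children of its right child are nil or node cells.

Failure of these conditions is a disjunction of polynomially many formulas. The offending place is the root or is reached by tseg, its neighbourhood is described by points-to atoms, and the remaining nonempty subtrees are described by tree. For this, note that a nonempty tree fails to be a tag exactly when its initial path ends too early, reaches a cell with two children, or continues beyond ℓ cells. There are O(2^ℓ) such cases.

**Patterns.** A *tree pattern* is a labelled tree with three kinds of relaxation.

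- A leaf may be a *wildcard*, which matches any nonempty subtree.
- At most two edges may be *long*. The lower end of such an edge matches anywhere in the corresponding subtree.
- A leaf may be a *slot*. The pattern comes with a multiset of labels, one per slot. The slots must match leaves that carry these labels in some order.

A pattern is either anchored at the root or allowed to occur anywhere.

On codes, a pattern is expressed by at most eight formulas of polynomial size. Describe its ordinary nodes by points-to atoms and its wildcards by tree. Use tseg or an equation for each long edge, and for the part above the pattern. Represent a slot by a fresh existential variable, which occurs only as a field. For each label in the multiset, add the code of a leaf with that label, rooted at another fresh existential variable.

An occurrence clearly satisfies one of these formulas. Conversely, suppose one of them holds in a code. The root of each added leaf has a parent, because x is allocated by another atom. Apart from the slots, every non-nil pointer of an atom leads to a cell of its own part or to a prescribed part of the pattern. The root of each added leaf is therefore the value of a slot. These roots are distinct and as numerous as the slots, so the correspondence is a bijection.

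**Runs.** Use the first system of Lemma 8. Represent a row by a node labelled *row*. Its right child is labelled *fork*, and has the representations of the child rows as its children. Its left subtree is a path descending through right children. For each letter γ of the row, this path contains a block

(1,1), (1,2), (2,1), (2,2), …, (n,1), (n,2), γ.

Let b be the i-th bit of the position of γ. The left child of (i,1) is a leaf labelled [i, b], and the left child of (i,2) is a leaf labelled [i, 1−b]. This uses O(n) labels.

We take patterns for the following errors.

1. The root has the wrong label, or a node has children whose labels or absence do not fit this layout. This includes the requirement that a path end exactly at a letter of E.
2. The two leaves for index i in a block are not complementary.
3. A row does not start at position 0, or membership in E does not coincide with position 2ⁿ − 1.
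4. In consecutive blocks, bit i stays the same although all lower bits were 1, or changes although a specified lower bit was 0.
5. Consecutive letters violate H, or the root row has a first difference from w.
6. A row violates F. One long edge reaches its last letter, and the first blocks of its children are reached through the fork.
7. A row and one of its children violate V.

Only the last item needs slots. For (γ, γ′) ∉ V, use one long edge to a block of the upper row with letter γ. Use another to a block of the child row with letter γ′. Put slots below the nodes (i,1) of the first block and below the nodes (i,2) of the second. The multiset contains [i,0] and [i,1] once for each i.

In a tree free of errors 1 and 2, the two slots of index i can carry only these two labels. They carry both exactly when the i-th bits of the two positions agree. So the pattern occurs exactly when γ and γ′ stand at the same position.

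There are polynomially many patterns, each of polynomial size. A heap tree satisfies none of our formulas exactly when it codes a run beginning with w. ∎

## 6 The Decision Procedures

Let n now be the size of the input. Replace the existential variables of φ by fresh free variables. Treat top-level points-to atoms as predicate atoms with a single rule. Then

φ = π ∗ p₁(**y**₁) ∗ … ∗ pₖ(**y**ₖ),

where π is pure. Let Y consist of nil and the free variables of the entailment.

By Lemma 3(1), the heaps of distinct atoms share only values of Y. A model of φ is therefore determined, up to renaming, by its *marked forest*. This consists of the equality type of Y, the trees tᵢ ∈ 𝒯_{pᵢ}, and a mark y on the node whose cell is the value of y, when there is one. Conversely, such data describe a model exactly when:

- the equality type satisfies π and agrees with each tᵢ on **y**ᵢ and nil;
- each variable marks at most one node, and nil marks none;
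- the marks on each marked node form one equality class;
- an argument of pᵢ marks a node of tᵢ exactly when the letter of that node equates it with the address.

We join the tᵢ into one tree by a chain of dummy nodes.

If S is sparse, every marked forest is an instance of a *marked scheme* of polynomial size. To obtain it, take a scheme for each tᵢ and write out the loop iterations that carry marks. The remaining powers are unmarked. Their exponents can be changed freely, because a loop can be repeated and so never allocates an argument of pᵢ.

**Lemma 13.** Given a consequent over PCE rules and an equality type of Y, one can construct in exponential time a nondeterministic tree automaton with 2^{poly(n)} states. It accepts the marked forest of a model of φ with that type exactly when the model satisfies the consequent.

*Proof:* It suffices to treat one disjunct ψ. A witness for ψ gives values to its existential variables. It also gives each cell a rule and a valuation of the variables of that rule, subject to three conditions:

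- all pure atoms hold, and the points-to atom at each cell describes that cell;
- every predicate atom of ψ or of a chosen rule is a *call* to the cell named by its first argument, and equals the instantiated head at that cell;
- each cell is called exactly once, and the calls form no cycle.

By progress, witnesses correspond to unfoldings that hold in the model.

Add the values of Y and of the existential variables of ψ to every bag of the forest. Call the resulting bags β(c). Let β⁺(c) also contain the values of all rule variables at the cells in β(c). These sets have polynomial size.

We claim that the β⁺(c) still form a tree decomposition. Let v be the value of a rule variable at a cell e, and suppose v is not among the values added to every bag. By Lemma 3(1), there is a sequence of cells from e to v in which consecutive cells are related by a call and each cell has a variable of value v. By connectivity, consecutive cells are joined by a pointer and so share a bag. Hence the nodes c with v ∈ β⁺(c) form a connected set.

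At each node, the automaton guesses the part of the model and of the witness that lies in β⁺(c), and the way it is glued to the parent. It checks the letters, the equality type, the pure atoms, the points-to atoms and the arguments of calls locally.

For each bag element, the state also records whether it has already been an address and whether it has already been called. This lets the automaton check that:

- no element is the address of two nodes;
- exactly the addresses carry a rule and are called, each once;
- the variables of Y name cells exactly as marked.

Finally, the state records reachability by calls between bag elements, which suffices to exclude cycles. A state therefore has polynomially many bits.

By the claim, every witness gives an accepting run. Conversely, an accepting run glues to a structure with a witness. This structure satisfies the formulas of the tᵢ with the prescribed equalities and marks. By Lemma 5, it is the given model. ∎

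**Lemma 14.** Pce(S) is in 2-EXPTIME. It is in EXPSPACE if S is not branching, and in coNEXPTIME if S is sparse.

*Proof:* We look for a marked forest rejected by the automaton of Lemma 13. Let N = 2^{poly(n)} be its number of states. Determinization gives the first bound.

If S is not branching, each tᵢ consists of a branch with attached subtrees that use fewer states of the fixed automaton for 𝒯_{pᵢ}, by Lemma 6(4). We can thus guess the forest bottom-up with a recursion of constant depth. For each pending subtree we store its state, the marks it has used and its set of reachable states among the N. This takes exponential space, and Savitch's theorem gives the second bound.

If S is sparse, guess a marked scheme and its exponents. An unmarked loop acts as an N × N Boolean matrix, so exponents up to 2^{N²} suffice. Repeated squaring then checks rejection in exponential time. ∎

**Lemma 15.** If S is sparse, Lib(S, L) is in Π₂ᴾ for every PCE set L.

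*Proof:* We show that an invalid entailment has a countermodel of polynomial size. The lemma follows, because a witness for a disjunct can be guessed and checked in polynomial time.

By Lemma 5, some fixed quantifier rank r suffices to express that a set of cells satisfies a given predicate of L. View a power of a loop as a structure. Its constants are its top parameters, the arguments at its hole, the arguments of its antecedent atom and nil. Let q bound the number of these constants. Let c exceed the number of rank-r types of such structures whose cells are coloured with q colours. The numbers r, q and c depend only on S and L.

Take a countermodel whose marked scheme has an exponent larger than c(n+1) + c!. Lower this exponent by c!. The result is a model of φ. Suppose that it satisfies some ψᵢ, and fix the values of the existential variables and the division of the heap among the atoms.

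Among the remaining iterations, there are c consecutive ones that contain no cell named by a variable. Call them the *stretch*. An atom of ψᵢ that owns a cell of the stretch has its root elsewhere. By connectivity, it owns a cell of the stretch that is the target of a pointer from outside. Such a cell is a constant of the stretch. So at most q atoms meet the stretch, and we colour its cells by their owners.

Two of the c nonempty prefixes of the stretch have the same type. They differ by d < c iterations. Insert c!/d further copies of these iterations, with their colours. By (M2), the type of the stretch is unchanged, and every atom of ψᵢ still holds. But the resulting structure is the original countermodel, a contradiction.

Hence all exponents can be made O(n), which gives a countermodel of polynomial size. ∎

**Lemma 16.** If S is sparse, Est(S) is decidable.

*Proof:* There are finitely many marked schemes for φ. Fix one, with exponents n₁, …, n_d. As in Lemma 5, an MSO formula θ(X₁, …, X_d) expresses that a structure is an instance of this scheme and that Xⱼ is the set of first cells of the iterations of its j-th loop.

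Consider a disjunct ψᵢ. By Lemma 3(1), a model of ψᵢ is determined by unfolding trees for its atoms, together with the equalities of its top-level variables with one another, with nil and with addresses. This does not use progress or connectivity. The trees annotated with these equalities form a regular set, and the model is MSO-interpretable in them.

Translate θ back along this interpretation. By (M3), the exponent vectors whose models satisfy ψᵢ form an effectively semilinear set. The entailment is valid exactly when, for each marked scheme, these sets cover ℕᵈ. This is a sentence of Presburger arithmetic. ∎

We can now state the main results.

**Theorem 17.** Let S be a PCE set of rules in which some predicate has infinitely many shapes. Exactly one of the following holds, and one can compute which.

1. S is sparse. Then Lib(S, L) is in Π₂ᴾ for every L and Π₂ᴾ-complete for some L, Pce(S) is coNEXPTIME-complete, and Est(S) is decidable.
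2. S is thin. Then Lib(S, L) is in EXPSPACE for every L and EXPSPACE-complete for some L, Pce(S) is EXPSPACE-complete, and Est(S) is undecidable.
3. S is branching. Then Lib(S, L) is in 2-EXPTIME for every L and 2-EXPTIME-complete for some L, Pce(S) is 2-EXPTIME-complete, and Est(S) is undecidable.

All lower bounds hold for a fixed antecedent consisting of one predicate atom.

*Proof:* Lemma 6 gives the classification. Lemmas 9–11 give the lower bounds and Lemmas 14–16 the upper bounds, since Lib(S, L) is a special case of Pce(S). ∎

**Theorem 18.** Entailment between a symbolic heap and a disjunction of symbolic heaps over the predicates tree and tseg is 2-EXPTIME-complete, even if the antecedent is tree(x).

*Proof:* The rules of Section 1 are PCE. Apply Lemmas 12 and 14. ∎

## 7 Conclusion

For PCE data structures, the worst-case cost of entailment depends only on the growth rate and the pathwidth of the models. The Π₂ᴾ bound known for lists extends to all sparse structures. Every other structure is EXPSPACE-hard for some fixed library, and every structure of unbounded pathwidth is 2-EXPTIME-hard. The sparse structures are also exactly those for which established consequents can dispense with progress and connectivity.

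Three questions remain open. First, our lower bounds use disjunctive consequents, and we have not classified entailments with a single disjunct. Second, Theorem 17 takes the worst case over L, so it does not give the complexity of Lib(S, L) for each individual library. Third, Lemma 16 proves decidability without a tight bound.
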